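\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}} \def\N{{\mathbb N}} \def\Sg{{\mathfrak S}}
\def\O{{\mathcal O}} \def\R{{\mathcal R}} \def\E{{\mathcal E}}
\def\I{{\mathcal I}} \def\J{{\mathcal J}} \def\L{{\mathcal L}}
\def\V{{\mathcal V}} \def\K{{\mathcal K}} \def\T{{\mathbf T}} \def\G{{\mathbf G}}
\def\Lo{\otimes^{\mathbf L}}
\def\Hom{\operatorname{Hom}} \def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}} \def\Ind{\operatorname{Ind}}
\def\sgn{\operatorname{sgn}} \def\pf{\noindent{\it Proof.} }

\title{An $n!$ theorem with repeated cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
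For a partition $\mu$ of $n$, the derivatives of the determinant $\Delta_\mu$ span a space whose dimension counts the bijections onto the diagram of $\mu$. We multiply $\Delta_\mu$ by monomials in $k$ further pairs of variables and sum over all choices of these variables. We prove, for every partition $\mu$ and every $k\le5$, that the resulting space has dimension $n!\,S(n+k,n)$, the number of surjections onto the diagram. We also express its bigraded Frobenius series through the operator $\nabla$, which gives new Schur positivity statements. The proof rests on ``extension'' operators defined on the variety of commuting $k\times k$ matrices. The case where both $n$ and $k$ are at least $6$ is left open.
\end{abstract}

\section{Introduction}

\begin{definition}
We identify a partition $\mu$ of $n$ with its Ferrers diagram $\{(p,q)\in\N^2: q<\mu_{p+1}\}$. Write $z_a=(x_a,y_a)$, and $z^c=x^py^q$ for a cell $c=(p,q)$. Set
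$$\Delta_\mu=\det(z_a^c)_{1\le a\le n,\ c\in\mu},$$
and let $M_\mu$ be the complex span of $\Delta_\mu$ and all its partial derivatives.
\end{definition}

Haiman \cite{H1} proved the $n!$ conjecture of Garsia and Haiman \cite{GH}. The space $M_\mu$ is the regular representation of $\Sg_n$, and its Frobenius series is the modified Macdonald polynomial $\tilde H_\mu[W;q,t]$. Here $t$ records the degree in $x$ and $q$ the degree in $y$.

Generalizations to diagrams with holes were proposed in \cite{lattice} and by Aval \cite{aval}. Aval bounds the dimension of a sum of derivative spaces by the number of \emph{injective} placements of letters in a diagram that cover every cell outside a given shadow. In this paper we keep the covering condition and allow several letters in one cell.

\begin{definition}
Let $N=n+k$, and let $\nu\supseteq\mu$ be a Ferrers diagram or the whole quadrant $\N^2$. We set
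\begin{equation}
M^k_{\mu,\nu}=\sum_{\substack{D\subseteq[N]\\|D|=n}}M_\mu(z_a:a\in D)\cdot
\operatorname{span}\Big\{\prod_{a\notin D}z_a^{c_a}:\ c_a\in\nu\Big\}.
\end{equation}
\end{definition}
This is the span of all derivatives of the polynomials $\Delta_\mu(z_D)\prod_{a\notin D}z_a^{c_a}$. It is a bigraded $\Sg_N$-module. Put
$$\kappa=(1-q)(1-t),\qquad B_\nu=\sum_{(i,j)\in\nu}t^iq^j,\qquad T_\mu=\prod_{(i,j)\in\mu}t^iq^j,$$
and let $\nabla$ be the linear operator with $\nabla\tilde H_\mu=T_\mu\tilde H_\mu$.

\begin{thm}\label{main}
Let $\mu$ be any partition of $n$, and suppose that $\min(n,k)\le5$.
\begin{enumerate}
\item If $\nu$ is finite, then $M^k_{\mu,\nu}$ is isomorphic to the permutation representation of $\Sg_N$ on the maps $[N]\to\nu$ whose image contains $\mu$. In particular
$$\dim M^k_{\mu,\mu}=n!\,S(n+k,n),$$
where $S(\cdot,\cdot)$ denotes the Stirling number of the second kind.
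\item The Frobenius series of $M^k_{\mu,\nu}$ is
\begin{equation}\label{frob}
\frac1{T_\mu}\sum_{i=0}^k(-1)^i\,e_i\big[W(\kappa^{-1}-B_\nu)\big]\;
\nabla\big(\tilde H_\mu\,e_{k-i}[W/\kappa]\big).
\end{equation}
Hence this expression is Schur positive. Taking $\nu=\N^2$, so is the series $\nabla(\tilde H_\mu\,e_k[W/\kappa])$.
\end{enumerate}
\end{thm}

For $k=0$ this is Haiman's theorem, which we use. When $\mu=\nu$ is a single column, only one set of variables occurs. The space is then the harmonic space \cite{RYZ} of the generalized coinvariant algebra of Haglund, Rhoades and Shimozono \cite{HRS}, and its dimension is known for all $k$. Griffin \cite{Gr} extended those algebras to a family containing the Garsia--Procesi rings. These theories concern one set of variables. Theorem \ref{main} is an extension of the $n!$ theorem to ordered set partitions in two sets of variables, with no restriction on the shape. We do not claim the question as new, and we do not treat the injective problem of \cite{aval}.

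The closest recent work on sums and intersections of Garsia--Haiman spaces is that of Guo, Kang, Su and Xiong \cite{GKSX}. It uses the nested Hilbert scheme in which one point is added. We add $k$ points at once and describe them by a pair of commuting matrices.

In Section 2 we define the extension operators and compute their action on the sections of $P\otimes P$, where $P$ is the Procesi bundle. Section 3 proves the vanishing statement that gives the lower bound for the dimension. In Section 4 we deduce Theorem \ref{main}.

\section{The ``extension'' operators}

Let $S=\C[x,y]$ and $A_n=S^{\otimes n}\rtimes\Sg_n$. Left and right $A_n$-modules are identified through $\sigma\mapsto\sigma^{-1}$. Complexes are indexed cohomologically. All constructions respect the bigrading.

Let $H_n$ be the Hilbert scheme of $n$ points of $\C^2$, with tautological bundle $B_n$ and Procesi bundle $P_n$. Let $\I_n$ be the kernel of $S\otimes\O\to B_n$. Let $H_{j,j+1}$ be the nested Hilbert scheme, with its maps
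$$\tau:H_{j,j+1}\to H_j\times\C^2,\qquad \rho:H_{j,j+1}\to H_{j+1},$$
and its line bundle $\L=\ker(B_{j+1}\to B_j)$. Let $C_k$ be the variety of pairs of commuting endomorphisms of $V=\C^k$. It is irreducible of dimension $k^2+k$. A point of $C_k$ is an $S$-module structure $F$ on $V$, and we also write $F$ for the universal family.

We shall use the following known results.

\begin{description}
\item[(H)] \cite{H1} The isospectral Hilbert scheme is normal, Gorenstein, and finite flat over $H_n$. Its algebra of functions is $P_n$, and $P_n^*\otimes\det B_n\cong P_n\otimes\sgn$. The fibre of $P_n$ at the monomial ideal $I_\mu$ is $R_\mu=S^{\otimes n}/\operatorname{Ann}\Delta_\mu$. Moreover $R\rho_*\tau^*P_j=P_{j+1}$. Consequently, ignoring group actions,
\begin{equation}\label{push}
R\rho_*(\L^{-1}\otimes\tau^*P_j^*)=P_{j+1}^*.
\end{equation}
\item[(M)] \cite{BKR,H2} We have $H^0(P_n)=S^{\otimes n}$. The functor $R\Hom(P_n^*,-)$ is an equivalence from $D^b(H_n)$ to $D^b(A_n)$, with inverse $-\Lo_{A_n}P_n^*$.
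\item[(V)] \cite{BL} We have $H^i(H_n,P_n\otimes P_n)=0$ for $i>0$.
\item[(G)] \cite{Gi} Let $\R_k$ be the coordinate ring of the normalization of the reduced fibre product $C_k\times_{\C^{2k}/\Sg_k}\C^{2k}$. It is a maximal Cohen--Macaulay module on $C_k$. Consider the triples formed by a complete flag and two endomorphisms preserving it, and the Koszul complex of their commutator, which takes values in the nilradical. The derived direct image of this complex is $\R_k$, placed in degree $0$. Finally, the pairs with no cyclic vector have codimension at least $2$ in $C_k$.
\end{description}

Let $\Gamma_n$ be the $A_n$-bimodule $H^0(H_n,P_n\otimes P_n)$. By (M) and (V),
\begin{equation}\label{mckay}
P_n\cong\Gamma_n\Lo_{A_n}P_n^*,\qquad R_\mu\cong\Gamma_n\Lo_{A_n}R_\mu^*.
\end{equation}

A complex $E$ of $A_n$-modules defines a polynomial functor of an $S$-module $K$:
$$E(K)=\big(E\Lo_{S^{\otimes n}}K^{\boxtimes n}\big)^{\Sg_n}.$$
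We recover $E$, with its $A_n$-action, as the multilinear part of $E(U\otimes S)$, where $U$ is a vector space. The choice $U=\C$ gives $E^{\Sg_n}$. For free $K$, the abelian Lie algebra $\Hom_S(K,F)$ acts on $F\oplus K$, and hence on $E(F\oplus K)$.

\begin{definition}
Let $\E$ be a $GL_k$-equivariant coherent sheaf on $C_k$. For a complex $E$ of projective $A_n$-modules, the complex $\T_\E E$ of $A_{n+k}$-modules is defined by
\begin{equation}\label{def}
(\T_\E E)(K)=\Big(\E\otimes\det V\otimes
C^\bullet\big(\Hom_S(K,F),\,E(F\oplus K)\big)\Big)^{GL_k}[k].
\end{equation}
Here $K=U\otimes S$, and $C^\bullet$ is the Chevalley--Eilenberg complex. A general $E$ is first replaced by a projective resolution. We write $\T^k$ for $\T_\E$ when $\E=\R_k^{\Sg_k}$.
\end{definition}

The operator $\T_\E$ is the derived tensor product with a complex of bimodules. Put
\begin{equation}
\K_i(E)=\big(E\Lo_{S^{\otimes i}}F^{\boxtimes i}\big)^{\Sg_i},
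\end{equation}
where $S^{\otimes i}$ acts through the first $i$ pairs of variables. The centre of $GL_k$ forces the part of degree $i$ in $F$ to occur in cochain degree $k+i$. So (\ref{def}) has a decreasing filtration whose pieces, for $0\le i\le n$, are
\begin{equation}\label{pieces}
\Big(\E\otimes\det V\otimes\Lambda^{k+i}(V^*\otimes U)\otimes
\big(\K_i(E)\otimes U^{\otimes(n-i)}\big)^{\Sg_{n-i}}\Big)^{GL_k}[-i].
\end{equation}
The piece $i=0$ is a quotient of $\T_\E E$.

\begin{prop}\label{compose}
We have $\T_{\R_k}\T_{\R_n}\cong\T_{\R_{k+n}}$. The isomorphism commutes with the actions of $A_k\otimes A_n$ that come from $\R_k$, $\R_n$ and $\R_{k+n}$.
\end{prop}

\pf This is the associativity of a Hall algebra action; see \cite{PS} for the framework. View $\E$ as a sheaf on the derived stack of sheaves of length $k$ on $\C^2$. Let $\mathfrak E(K,F)$ be the linear stack of extensions $0\to F\to K'\to K\to0$ over it. We claim that
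\begin{equation}\label{stack}
(\T_\E E)(K)=R\Gamma\big(\mathfrak E(K,F),\ \E\otimes\det V\otimes E(K')\big)[k]
\end{equation}
for every family $K$ of complexes in degrees $\le0$. Sections are taken relative to the base of the family.

For free $K$, the stack is the classifying stack of the vector group $\Hom_S(K,F)$, and (\ref{stack}) is (\ref{def}). In general, filter $E(K')$ by the degree in $F$. The right side then has a finite filtration with pieces as in (\ref{pieces}), where $R\Hom_S(K,F)^\vee$ replaces $V^*\otimes U$. Thus both sides commute with base change and with geometric realizations in $K$. They agree functorially on free modules, so the claim follows.

Now apply (\ref{stack}) twice. Giving an extension $K'$ of $K$ by $F$, and then an extension of $K'$ by $F'$, is the same as giving an extension $F''$ of $F$ by $F'$, and then an extension of $K$ by $F''$. The determinants multiply. Base change and the projection formula give
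$$\T_\E\T_{\E'}\cong\T_{\E*\E'},$$
where $\E*\E'$ is the direct image of $\E\boxtimes\E'$ along $(F,F',F'')\mapsto F''$.

The $k$-fold product $\R_1*\cdots*\R_1$ is the direct image described in (G), so it equals $\R_k$. Hence $\R_k*\R_n\cong\R_{k+n}$. These sheaves are torsion-free. The compatibility with $A_k\otimes A_n$ can therefore be checked on pairs with distinct joint eigenvalues, where it is clear.

\begin{prop}\label{cov}
Let $\C$ be the trivial $A_0$-module. Then $\T_{\R_n}(\C)\cong\Gamma_n$ as bimodules.
\end{prop}

\pf By (\ref{pieces}), $\T_{\R_n}(\C)=(\R_n\otimes\det V\otimes V^{*\otimes n})^{GL_n}\otimes\sgn$. Transposing the matrices identifies the space of invariants with
\begin{equation}\label{inv}
(\R_n\otimes\det V^{-1}\otimes V^{\otimes n})^{GL_n}.
\end{equation}
The scheme $H_n$ is the quotient by $GL_n$ of the set of commuting pairs equipped with a cyclic vector $v$. By the normality in (H), $\R_n$ descends to $P_n$. So (\ref{inv}) embeds in $H^0(P_n\otimes\det B_n^{-1}\otimes B_n^{\otimes n})$.

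Over a reduced subscheme $Z$, the fibre of $B_n^{\otimes n}$ consists of the functions on words $[n]\to Z$. The centralizer of the pair is a torus, which permutes the cyclic vectors simply transitively. Its invariants in $\det V^{-1}\otimes V^{\otimes n}$ correspond to the bijective words. Hence a section is independent of $v$ exactly when it is generically supported on bijective words. Such a section descends to the pairs having a cyclic vector, and it extends to $C_n$ by (G).

It remains to identify the saturated subsheaf of $B_n^{\otimes n}$ supported on bijective words. Multiplying alternating tensors by functions gives an injection of $P_n\otimes\det B_n\otimes\sgn$ into it. Both sheaves are reflexive. They agree along the divisor where two points collide, because the ideal of the diagonal in the square of a scheme of length two is generated by the alternating tensor. So they are equal, and (\ref{inv}) is $\Gamma_n\otimes\sgn$.

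\begin{cor}\label{key}
Let $N=n+k$. Then $\T^k(\Gamma_n)\cong\Gamma_N^{\Sg_k}$, the invariants being taken for the right action. Therefore
\begin{equation}\label{TP}
\T^k(P_n)\cong\Gamma_N^{\Sg_k}\Lo_{A_n}P_n^*,\qquad
\T^k(R_\mu)\cong\Gamma_N^{\Sg_k}\Lo_{A_n}R_\mu^*.
\end{equation}
The piece $i=0$ of $\T^kE$ is $\Ind_{\Sg_n\times\Sg_k}^{\Sg_N}(E\boxtimes S^{\otimes k})$.
\end{cor}

\pf The first statement follows from Propositions \ref{compose} and \ref{cov}. Then (\ref{TP}) follows from (\ref{mckay}). For the last statement, the piece $i=0$ is $E(K)\otimes(\T^k\C)(K)$, and $\T^k\C=\Gamma_k^{\Sg_k}=H^0(P_k)=S^{\otimes k}$.

\medskip
We now describe $\Gamma_m$ in a second way. Define a complex of $A_m$-modules by
$$\G^j_m=R\Gamma\big(H_j,\ P_j^*\otimes\I_j^{\boxtimes m}\big).$$
Tensor products are over $\O_{H_j}$, and $A_m$ acts on the $m$ copies of $\I_j$.

\begin{prop}\label{resol}
As a left $A_m$-module, $\Gamma_m$ is a finite iterated extension of direct sums of copies of the complexes $\G^j_m[j]$, with $0\le j\le m$.
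\end{prop}

\pf We have $\Gamma_m=(\T^1)^m\C$ and $\C=\G^0_0$. So it is enough to construct a distinguished triangle
\begin{equation}\label{tri}
S\otimes_\C\G^j_{m+1}\longrightarrow\T^1\G^j_m\longrightarrow\G^{j+1}_{m+1}[1].
\end{equation}

Let $\J$ be the ideal sheaf of the universal family in $H_j\times\C^2$. Locally it has a resolution $0\to\O^c\to\O^{c+1}\to\J\to0$. The variety $H_{j,j+1}=\mathbb P(\J)$ is the zero locus in $\mathbb P^c$ of the corresponding regular section of $\O(1)^c$, and $\L=\O(1)$; see \cite{ES}. Its Koszul resolution gives
\begin{equation}\label{sym}
R\tau_*\L^i=L\Sym^i\J\quad(i\ge0),\qquad R\tau_*\L^{-1}=\O.
\end{equation}
In the second formula one first obtains a line bundle. It is trivial because $\tau$ is an isomorphism off codimension two.

Take $K=U\otimes S$, and let $\V$ be the pullback of $\I_j\otimes U$ to $H_j\times\C^2$. By (\ref{def}), $\T^1(\I_j^{\boxtimes m})(K)$ is the direct image on $H_j$ of a complex $\mathcal C$ with pieces
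$$\Sym^{m-i}\V\otimes L\Sym^i\J\otimes\Lambda^{i+1}U\,[-i],\qquad 0\le i\le m.$$
Its differential is induced by the evaluation map $\V\to\J\otimes U$.

On $H_{j,j+1}$, the sheaf $\V^+=\I_{j+1}\otimes U$ is the kernel of the surjection $\V\to\L\otimes U$. So $\L^{-1}\otimes\Sym^{m+1}\V^+$ is resolved by the Koszul complex
$$\L^{-1}\otimes\Sym^{m+1}\V\to\Sym^m\V\otimes U\to\Sym^{m-1}\V\otimes\L\otimes\Lambda^2U\to\cdots.$$
The map $L\tau^*\J\to\L$ sends $\mathcal C[-1]$ to the direct image of the part in degrees $\ge1$. By (\ref{sym}) this is an isomorphism on each piece. We obtain a triangle, functorial in $K$:
$$\Sym^{m+1}\V\longrightarrow\mathcal C\longrightarrow R\tau_*(\L^{-1}\otimes\Sym^{m+1}\V^+)[1].$$
Tensoring with $P_j^*$, taking sections and using (\ref{push}) gives (\ref{tri}).

\begin{rem}\rm
Corollary \ref{key} for $k=1$ lifts to modules the identity $\nabla e_1\nabla^{-1}=-D_1$ of \cite{BGHT}. Proposition \ref{cov} is close to Ginzburg's description of the Procesi bundle through small representations \cite{Gi}.
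\end{rem}

\section{The lower bound}

Our aim is to show that the pieces (\ref{pieces}) of $\T^k(R_\mu)$ with $i\ge1$ lie in positive degrees.

\subsection{About commuting matrices}

Let $C_a^0\subset C_a$ be the set of nilpotent pairs. Let $H_j^0\subset H_j$ be the set of ideals cosupported at the origin. Define
$$\mathfrak X_{a,j}=\{(F,I,\varphi):\ F\in C_a^0,\ I\in H_j^0,\ \varphi\in\Hom_S(I,F)\}.$$
Let $\mathfrak X_j(F)$ be its fibre over $F$, and put
\begin{equation}
h_m(F)=\max_{0\le j\le m}\big(\dim\mathfrak X_j(F)-j\big).
\end{equation}

\begin{lem}\label{dim}
If $a\ge1$ and $\min(a,j)\le5$, then $\dim\mathfrak X_{a,j}\le a^2+a+j-1$.
\end{lem}

\pf Let $\mathfrak p\subset\mathfrak{gl}_{a+j}$ be the stabilizer of $\C^a$, so that $\dim\mathfrak p=a^2+aj+j^2$. When $\min(a,j)\le5$, the corresponding parabolic group has finitely many orbits on the nilpotent elements of $\mathfrak p$, by a theorem of Murray \cite{Mu}; see also \cite{BB}. A nilpotent element commuting with a given one lies in the traceless hyperplane of its centralizer. So the commuting nilpotent pairs in $\mathfrak p$ form a variety of dimension at most $\dim\mathfrak p-1$.

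Add to such a pair a vector $v\in\C^{a+j}$ whose image generates $\C^{a+j}/\C^a$. These data give a point of $\mathfrak X_{a,j}$: the module $F$ is $\C^a$, the ideal $I$ is the annihilator of the image of $v$, and $\varphi(g)=gv$. Every point arises in this way, from the pushout of $S\leftarrow I\to F$. The matrices that fix $\C^a$ pointwise form a group of dimension $aj+j^2$, which acts freely on the fibres. Hence
$$\dim\mathfrak X_{a,j}\le(\dim\mathfrak p-1)+(a+j)-(aj+j^2)=a^2+a+j-1.$$

\subsection{Vanishing of Tor}

\begin{prop}\label{tor}
Let $F\ne0$ be a finite-dimensional $S$-module supported at the origin, and let $1\le i\le m$. Then the $\Sg_i$-alternating part of $\Gamma_m\Lo_{S^{\otimes i}}(F^*)^{\boxtimes i}$ lies in degrees $\le h_m(F)-i$.
\end{prop}

\pf By Proposition \ref{resol} we may replace $\Gamma_m$ by $\G^j_m[j]$. The alternating part is then
\begin{equation}\label{alt}
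R\Gamma\Big(H_j,\ P_j^*\otimes\I_j^{\otimes(m-i)}\otimes L\Lambda^i(\I_j\Lo_SF^*)\Big)[j].
\end{equation}
Let $\Sigma_d\subseteq H_j$ be the closed set where $\dim\Hom_S(I,F)\ge d$. Note that $\Hom_S(I,F)$ is dual to $I\otimes_SF^*$. Near a point outside $\Sigma_d$, the complex $\I_j\Lo_SF^*$ is represented by two vector bundles in degrees $-1$ and $0$, the second of rank less than $d$. Therefore the cohomology sheaf of degree $-p$ of its $i$-th exterior power is supported on $\Sigma_{i-p}$.

The Hilbert--Chow morphism is projective, with affine target. Consider its fibre over a cycle with multiplicity $j_0$ at the origin. This fibre is the product of $H^0_{j_0}$ and of punctual Hilbert schemes whose total dimension is at most $j-j_0$, by \cite{Br}. The space $\Hom_S(I,F)$ depends only on the first factor. So the intersection of this fibre with $\Sigma_d$ has dimension at most
$$\big(\dim\mathfrak X_{j_0}(F)-d\big)+(j-j_0)\le h_m(F)+j-d.$$
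A sheaf supported on $\Sigma_d$ has no cohomology above this bound. Taking $d=i-p$, we see that (\ref{alt}) lies in degrees at most
$$-p+\big(h_m(F)+j-i+p\big)-j=h_m(F)-i.$$

\begin{cor}\label{gen}
For every $N$, the left module $\Gamma_N$ is generated by its $\Sg_N$-invariants.
\end{cor}

\pf We may assume $N\ge2$. Lemma \ref{dim} with $a=1$ gives $h_N(\C)\le1$. By Proposition \ref{tor} with $i=2$, the transposition $(12)$ acts trivially on $\Gamma_N/(z_1,z_2)\Gamma_N$. So $\Sg_N$ acts trivially on $\Gamma_N/(z_1,\dots,z_N)\Gamma_N$, and the graded Nakayama lemma applies.

\begin{cor}\label{pd}
Let $F$ be a finite-dimensional $S$-module, and let $F_0$ be its summand supported at the origin. For $1\le i\le n$, the space
$$\Tor_p^{S^{\otimes i}}(R_\mu,F^{\boxtimes i})^{\Sg_i}$$
vanishes for all $p$ if $F_0=0$, and for $p>i+h_n(F_0)$ otherwise.
\end{cor}

\pf Since $R_\mu$ is supported at the origin, we may assume $F=F_0$. Use (\ref{mckay}) and a projective resolution of $R_\mu^*$. They exhibit $R_\mu$ as an iterated extension of direct summands of sums of shifts $\Gamma_n[l]$, with $l\ge0$. So the bound of Proposition \ref{tor} holds with $R_\mu$ in place of $\Gamma_n$.

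We have $R_\mu^*\cong R_\mu\otimes\sgn$ up to a shift of the bigrading, and $\Sg_i$ acts trivially on $\Lambda^{2i}\C^{2i}$. By the self-duality of the Koszul complex, the space in the statement is dual to the alternating part of $\Tor_{2i-p}(R_\mu,(F^*)^{\boxtimes i})$. That part is zero when $p-2i>h_n(F)-i$.

\subsection{Inclusion}

From now on we assume $\min(n,k)\le5$ and $k\ge1$. For $k=0$, Theorem \ref{main} follows from \cite{H1}.

\begin{prop}\label{incl}
The complex $\T^k(R_\mu)$ is concentrated in degree $0$, and the natural map
$$\T^k(R_\mu)\longrightarrow\Ind_{\Sg_n\times\Sg_k}^{\Sg_N}(R_\mu\boxtimes S^{\otimes k})$$
is injective.
\end{prop}

\pf By (\ref{TP}) the complex lies in degrees $\le0$. So it is enough to show that the pieces (\ref{pieces}) with $i\ge1$ lie in degrees $\ge1$. Put $\E=\R_k^{\Sg_k}$ and $\K=\K_i(R_\mu)$. Taking invariants is exact, so it suffices to prove that $\E\Lo\K$ lies in degrees $\ge1-i$ on $C_k$.

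The complex $\K$ is the $\Sg_i$-invariant part of a Koszul complex on $R_\mu\otimes V^{\otimes i}$. It is therefore perfect, and the homology of its fibres is given by the Tor spaces of Corollary \ref{pd}.

Let $-p$ be the lowest degree in which $\E\Lo\K$ has cohomology. Let $Y$ be an irreducible component of the support of that cohomology sheaf, with generic point $\eta$. Then $\E\Lo\K$ has depth $-p$ at $\eta$. The sheaf $\E$ is maximal Cohen--Macaulay by (G). The Auslander--Buchsbaum formula for complexes \cite{FI} thus gives
\begin{equation}\label{AB}
p=\operatorname{pd}\K_\eta-\operatorname{codim}Y.
\end{equation}

Let $F$ be a general point of $Y$, and let $a$ be the length of $F_0$. By Corollary \ref{pd} we have $a\ge1$ and
$$\operatorname{pd}\K_\eta\le i+h_n(F_0).$$
As $F$ varies in a dense open subset of $Y$, the modules $F_0$ sweep out an irreducible constructible $GL_a$-stable subset $Y_0\subseteq C_a^0$. A point $F$ is determined by a decomposition of $V$, a point of $Y_0$ and a point of $C_{k-a}$. Hence
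$$\dim Y\le2a(k-a)+\dim Y_0+(k-a)^2+(k-a),$$
that is, $\operatorname{codim}Y\ge a^2+a-\dim Y_0$.

Lemma \ref{dim} applies to $a\le k$ and to every $j\le n$. It gives, for general $F_0\in Y_0$,
$$h_n(F_0)\le a^2+a-1-\dim Y_0\le\operatorname{codim}Y-1.$$
By (\ref{AB}), $p\le i-1$, as required.

\subsection{Conclusion}

Consider the following map of sheaves of algebras on $H_n$:
\begin{equation}
\theta:\ \O\otimes S^{\otimes N}\longrightarrow
\mathcal Q=\bigoplus_{|D|=n}P_n(z_D)\otimes S^{\otimes([N]\setminus D)}.
\end{equation}
Its target is $\Ind(P_n\boxtimes S^{\otimes k})$. Let $\theta_\mu$ be its fibre at $I_\mu$.

\begin{thm}\label{flat}
We have $\Tor_1^{\O}(\operatorname{coker}\theta,\C_{I_\mu})=0$. The image of $\theta_\mu$ is isomorphic to $\T^k(R_\mu)$.
\end{thm}

\pf Put $\mathcal Y=H^0(\T^k(P_n))$. The piece $i=0$ gives a map $\psi:\mathcal Y\to\mathcal Q$. We first show that $\psi$ and $\theta$ have the same image.

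By (\ref{TP}) and Corollary \ref{gen}, $\mathcal Y$ is generated over $\O\otimes S^{\otimes N}$ by its $\Sg_N$-invariants. When $U=\C$, the pieces (\ref{pieces}) with $i\ge1$ vanish. So $\psi$ is an isomorphism on invariants, and its image is the submodule generated by
$$\mathcal Q^{\Sg_N}=\O\otimes(S^{\otimes k})^{\Sg_k}.$$
This $\O$-algebra is generated by the polarized power sums in the $k$ extra pairs of variables. Each of these is the image under $\theta$ of the power sum in all $N$ pairs, minus a function on $H_n$. Thus $\operatorname{im}\psi$ is generated by $1$, and it equals $\operatorname{im}\theta$.

The complex $\T^k(P_n)$ lies in degrees $\le0$. So the fibre of $\mathcal Y$ at $I_\mu$ is $H^0(\T^k(R_\mu))$. By Proposition \ref{incl}, $\psi$ is injective on this fibre. The inclusion $\operatorname{im}\theta\subseteq\mathcal Q$ is then injective on the fibre as well. Since $\mathcal Q$ is flat over $\O$, both statements follow.

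\section{Dimension and Frobenius series}

\subsection{Dimension}

Under the pairing given by differentiation, the dual of $R_\mu$ is $M_\mu$. The dual of $S/I_\mu$ is the span of the monomials $z^c$ with $c\in\mu$. Hence $M^k_{\mu,\N^2}$ is the graded dual of the image of $\theta_\mu$.

Near $I_\mu$, the monomials of $\mu$ form a basis of $B_n$. This gives a splitting $\O\otimes S=B_n\oplus\I_n$. A factor from $\I_n$ in the variable $z_a$ kills every component of $\mathcal Q$ with $a\in D$. It follows that $\theta$ is a direct sum of maps, indexed by the set of variables that carry a factor from $\I_n$. The summand indexed by the empty set is a map of vector bundles
$$\bar\theta:\ B_n^{\otimes N}\longrightarrow\bigoplus_{|D|=n}P_n(z_D)\otimes B_n^{\otimes k}.$$
By Theorem \ref{flat}, the coherent sheaf $\operatorname{coker}\bar\theta$ is free near $I_\mu$. So $\bar\theta$ has constant rank there, and so does each of its $\Sg_N$-isotypic components.

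At $I_\mu$, the image of $\bar\theta$ is dual to $M^k_{\mu,\mu}$. At a reduced subscheme $Z$, the map restricts a function on words $[N]\to Z$ to the words that contain a bijective subword. These words are the surjections. Reduced subschemes are dense in $H_n$, so part 1 of Theorem \ref{main} holds for $\nu=\mu$.

For general $\nu$, we sort the variables according to whether their monomial lies in $\mu$:
\begin{equation}\label{split}
M^k_{\mu,\nu}=\bigoplus_{i=0}^k\Ind_{\Sg_{N-i}\times\Sg_i}^{\Sg_N}
\Big(M^{k-i}_{\mu,\mu}\boxtimes\operatorname{span}\{z^c:c\in\nu\setminus\mu\}^{\otimes i}\Big).
\end{equation}
The maps $[N]\to\nu$ that cover $\mu$ decompose in the same way. This proves part 1.

\subsection{Frobenius series}

By Theorem \ref{flat} and (\ref{TP}), the module $M^k_{\mu,\N^2}$ has the same bigraded character as
$$\Gamma_N\Lo_{A_N}\Ind(R_\mu^*\boxtimes S^{\otimes k}).$$
The functor $\Gamma_N\Lo_{A_N}-$ acts $\mathbb Q(q,t)$-linearly on Frobenius series, as one sees from finite graded projective resolutions. By (\ref{mckay}) it sends the series $\omega\tilde H_\lambda/T_\lambda$ of $R_\lambda^*$ to $\tilde H_\lambda$, for every partition $\lambda$ of $N$. So it acts as $\nabla\omega$. The series of $S^{\otimes k}$ is $h_k[W/\kappa]$. Therefore
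\begin{equation}
\operatorname{Frob}M^k_{\mu,\N^2}=T_\mu^{-1}\,\nabla\big(\tilde H_\mu\,e_k[W/\kappa]\big).
\end{equation}
Applying (\ref{split}) to $\nu$ and to $\N^2$ gives
$$\operatorname{Frob}M^k_{\mu,\N^2}=\sum_{i=0}^kh_i\big[W(\kappa^{-1}-B_\nu)\big]\operatorname{Frob}M^{k-i}_{\mu,\nu}.$$
Inverting this relation yields (\ref{frob}), and Theorem \ref{main} is proved.

\begin{rem}\rm
The hypothesis $\min(n,k)\le5$ is used only in Lemma \ref{dim}. Murray's finiteness theorem fails once both blocks have size at least $6$, so our argument stops there. We have neither a proof nor a counterexample for larger values. For all $n$ and $k$, the generic rank of $\bar\theta$ still gives the upper bound $\dim M^k_{\mu,\mu}\le n!\,S(n+k,n)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{aval} J.-C. Aval, On certain spaces of lattice diagram determinants, arXiv:0711.0900.
\bibitem{lattice} F. Bergeron, N. Bergeron, A. Garsia, M. Haiman, G. Tesler, Lattice diagram polynomials and extended Pieri rules, Adv. Math. 142 (1999).
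\bibitem{BGHT} F. Bergeron, A. Garsia, M. Haiman, G. Tesler, Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions, Methods Appl. Anal. 6 (1999).
\bibitem{BL} P. Boixeda Alvarez, I. Losev, Affine Springer fibers, Procesi bundles, and representations, Duke Math. J. 173 (2024).
\bibitem{Br} J. Brian\c con, Description de $\mathrm{Hilb}^n\C\{x,y\}$, Invent. Math. 41 (1977).
\bibitem{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001).
\bibitem{BB} M. Bulois, M. Boos, Parabolic conjugation and commuting varieties, Transform. Groups 24 (2019).
\bibitem{ES} G. Ellingsrud, S. A. Str\o mme, An intersection number for the punctual Hilbert scheme of a surface, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{FI} H.-B. Foxby, S. Iyengar, Depth and amplitude for unbounded complexes, Contemp. Math. 331 (2003).
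\bibitem{GH} A. Garsia, M. Haiman, A graded representation model for Macdonald's polynomials, Proc. Natl. Acad. Sci. USA 90 (1993).
\bibitem{Gi} V. Ginzburg, Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs, Duke Math. J. 161 (2012).
\bibitem{Gr} S. Griffin, Ordered set partitions, Garsia--Procesi modules, and rank varieties, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{GKSX} P. L. Guo, M. Kang, C. Su, R. Xiong, Macdonald intersections and the $N!/k$ conjecture, arXiv:2611.09638.
\bibitem{HRS} J. Haglund, B. Rhoades, M. Shimozono, Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture, Adv. Math. 329 (2018).
\bibitem{H1} M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, J. Amer. Math. Soc. 14 (2001).
\bibitem{H2} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, Invent. Math. 149 (2002).
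\bibitem{Mu} S. H. Murray, Conjugacy classes in maximal parabolic subgroups of general linear groups, J. Algebra 233 (2000).
\bibitem{PS} M. Porta, F. Sala, Two-dimensional categorified Hall algebras, J. Eur. Math. Soc. 25 (2023).
\bibitem{RYZ} B. Rhoades, T. Yu, Z. Zhao, Harmonic bases for generalized coinvariant algebras, Electron. J. Combin. 27 (2020).
\end{thebibliography}
\end{document}
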